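\documentclass[12pt]{amsproc}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Lab}{\mathscr{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lspace}{(\E,\Lab,\B)}
\newcommand{\idem}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The groupoid model for labelled spaces]{A short proof of the groupoid model for labelled space C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boava, de Castro and Mortari that the C*-algebra of a weakly left-resolving normal labelled space is the C*-algebra of the tight groupoid of its inverse semigroup. No countability is assumed. We show that a character is tight exactly when it satisfies the two additive relations of the C*-algebra, and then use a grading by the free group to invert the canonical homomorphism on compactly supported functions. The argument needs no classification of filters, no uniqueness theorem and no disintegration of representations.
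\end{abstract}

\maketitle

\section{Introduction}

Bates and Pask \cite{BP} introduced C*-algebras of labelled spaces as a common framework for the algebras of graphs, ultragraphs and subshifts. We use the definition in the revised form of \cite{BCP,BCM2}. Boava, de Castro and Mortari attached an inverse semigroup to a labelled space in \cite{BCM1}, and proved in \cite{BCM3} that the C*-algebra of a weakly left-resolving normal labelled space is isomorphic to that of Exel's tight groupoid \cite{Exel} of this semigroup.

Their proof is modelled on the one for graphs \cite{KPRR}. It starts from the classification of tight filters in \cite{BCM1} and the cutting and gluing maps of \cite{BCM2}, and rebuilds the groupoid from these. Injectivity then comes from the gauge-invariant uniqueness theorem of \cite{BCP}. The classification of filters also underlies the partial crossed product model of de Castro and van Wyk \cite{CW}, and the models of de Castro and Kang for generalized Boolean dynamical systems \cite{CK1,CK2}.

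A second route was taken earlier by Carlsen, Ortega and Pardo \cite{COP}, under countability and a further hypothesis. They show that the defining relations give the universal tight representation of an inverse semigroup, and apply Exel's correspondence between tight representations and representations of the groupoid \cite[Theorem 13.3]{Exel}. Bardadyn, Kwa\'sniewski and McKee have since obtained a general form of that correspondence from their disintegration theorem \cite[Section 6]{BKM}. For the purely algebraic analogue, Zhang \cite{Zhang} avoids the classification of filters by developing a theory of partial actions on generalized Boolean algebras.

The purpose of this paper is to prove the theorem of \cite{BCM3}, in its full generality, directly from the definitions. There are two steps. First, a character of the idempotent semilattice is tight if and only if it satisfies the two additive relations of the C*-algebra. One direction of this equivalence produces a homomorphism $\pi$ into the groupoid C*-algebra, and the other shows that $\pi$ is injective on the diagonal. Second, if $y$ is homogeneous for the grading by the free group on the alphabet, then $y^*y$ lies in the diagonal. It follows that $\pi$ maps a dense $*$-subalgebra bijectively onto the compactly supported continuous functions, and the inverse extends by the definition of the full groupoid C*-algebra. Beyond the construction of the objects in the statement, we use only Zorn's lemma, Gelfand duality and the Stone--Weierstrass theorem.

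Several ideas come from the works above. Comparing the relations with tightness is the strategy of \cite{COP}. Our criterion is a reformulation of the description of tight filters in \cite{BCM1}, and its proof ends with the same alternative between sinks and infinitely many letters. The identification of the diagonal is a theorem of \cite{BCM2}, which we reprove in a few lines. The use of the free group follows Exel and Laca \cite{EL}, Milan and Steinberg \cite{MS} and \cite{CW,Zhang}, and passing from $y$ to $y^*y$ is a standard device for graded C*-algebras \cite{ExelBook}. What we contribute is the direct proof of the criterion and the observation that, together with the grading, it suffices.

After fixing notation, we prove the criterion in Section \ref{sec:tight}, grade the groupoid in Section \ref{sec:groupoid} and establish the isomorphism in Section \ref{sec:cstar}. For completeness we also recover the Renault--Deaconu description of the groupoid given in \cite{BCM3} (Proposition \ref{prop:shift}), although the proof of the isomorphism does not use it.

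\section{Preliminaries}

\subsection{Labelled spaces}

Let $\E=(\E^0,\E^1,r,s)$ be a directed graph with non-empty sets of vertices and edges, and let $\Lab:\E^1\to\A$ be a map onto an alphabet $\A$. All these sets may be uncountable. A \emph{sink} is a vertex that emits no edge. We write $\omega$ for the empty word and $|\alpha|$ for the length of a finite word $\alpha$. Two words are \emph{comparable} if one is a beginning of the other.

For $A\subseteq\E^0$ and $\alpha\neq\omega$, let $r(A,\alpha)$ be the set of ranges of the paths with label $\alpha$ and source in $A$. Put $r(A,\omega)=A$ and $r(\alpha)=r(\E^0,\alpha)$. Then
\[
r(r(A,\alpha),\beta)=r(A,\alpha\beta),\qquad r(A\cup B,\alpha)=r(A,\alpha)\cup r(B,\alpha).
\]
The set of letters emitted by $A$ is $\Lab(A\E^1)=\{a\in\A\mid r(A,a)\neq\emptyset\}$.

Throughout, $\lspace$ is a \emph{weakly left-resolving normal labelled space}. This means that $\B$ is a family of subsets of $\E^0$ which contains $r(\alpha)$ for all $\alpha\ne\omega$, is closed under finite unions, finite intersections, relative complements and the maps $r(\,\cdot\,,\alpha)$, and satisfies $r(A\cap B,\alpha)=r(A,\alpha)\cap r(B,\alpha)$ for all $A,B\in\B$. We put $\B_\alpha=\{A\in\B\mid A\subseteq r(\alpha)\}$. A set $A\in\B$ is \emph{regular} if $\Lab(A\E^1)$ is finite and no non-empty $B\in\B$ with $B\subseteq A$ consists of sinks.

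\subsection{The inverse semigroup}

Let $S$ consist of the triples $(\alpha,A,\beta)$ with $A\in\B_\alpha\cap\B_\beta$, where all triples with $A=\emptyset$ are identified to a zero element $0$. With the involution $(\alpha,A,\beta)^*=(\beta,A,\alpha)$ and the product
\begin{equation}\label{eq:product}
(\alpha,A,\beta)(\gamma,B,\delta)=
\begin{cases}
(\alpha\gamma',\,r(A,\gamma')\cap B,\,\delta)&\text{if }\gamma=\beta\gamma',\\
(\alpha,\,A\cap r(B,\beta'),\,\delta\beta')&\text{if }\beta=\gamma\beta',\\
0&\text{otherwise,}
\end{cases}
\end{equation}
$S$ is an inverse semigroup \cite[Proposition 3.4]{BCM1}. Its semilattice of idempotents $E$ consists of the elements $\idem{\alpha}{A}:=(\alpha,A,\alpha)$. When $A\neq\emptyset$ we call $|\alpha|$ the \emph{length} of this idempotent. Idempotents with incomparable words are orthogonal, that is, have product $0$, and
\[
\idem{\alpha}{A}\idem{\alpha\beta}{B}=\idem{\alpha\beta}{r(A,\beta)\cap B}.
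\]
In particular, the non-zero idempotents below $\idem{\alpha}{A}$ are the $\idem{\alpha\beta}{C}$ with $C\in\B$ and $\emptyset\neq C\subseteq r(A,\beta)$.

For a letter $a$ put $t_a=(a,r(a),\omega)$. If $\alpha=a_1\cdots a_m$ and $\beta=b_1\cdots b_n$, with $m,n\geq0$, then \eqref{eq:product} gives
\begin{equation}\label{eq:factor}
(\alpha,A,\beta)=t_{a_1}\cdots t_{a_m}\,\idem{\omega}{A}\,t_{b_n}^*\cdots t_{b_1}^*.
\end{equation}

\subsection{The tight groupoid}

We recall the construction in \cite[Sections 4, 10 and 12]{Exel}. A \emph{character} of $E$ is a non-zero multiplicative map $\phi:E\to\{0,1\}$ with $\phi(0)=0$. Characters are the indicator functions of filters, and we call those of maximal filters \emph{ultracharacters}. By Zorn's lemma, each non-zero idempotent is sent to $1$ by some ultracharacter. If $\phi$ is an ultracharacter and $\phi(f)=0$, then $gf=0$ for some $g$ with $\phi(g)=1$, since otherwise these products $gf$ would generate a larger filter.

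A character is \emph{tight} if it is a pointwise limit of ultracharacters. The tight characters form a locally compact Hausdorff space $\T$, in which the sets $V_e=\{\phi\in\T\mid\phi(e)=1\}$ are compact and open. The semigroup $S$ acts by the homeomorphisms
\[
\theta_t:V_{t^*t}\to V_{tt^*},\qquad \theta_t(\phi)(e)=\phi(t^*et).
\]
The \emph{tight groupoid} $\G=\G_{tight}$ consists of the germs $[t,\phi]$ with $\phi\in V_{t^*t}$. Here $[t,\phi]=[u,\psi]$ when $\phi=\psi$ and $te=ue$ for some $e\in E$ with $\phi(e)=1$. The operations are
\[
[u,\theta_t(\phi)][t,\phi]=[ut,\phi],\qquad [t,\phi]^{-1}=[t^*,\theta_t(\phi)].
\]
This is an \'etale groupoid. Its units are the germs of idempotents and are identified with $\T$, so the source and range of $[t,\phi]$ are $\mathbf d[t,\phi]=\phi$ and $\mathbf r[t,\phi]=\theta_t(\phi)$. The sets $Z_t=\{[t,\phi]\mid\phi\in V_{t^*t}\}$ are compact open bisections that cover $\G$, and
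\begin{equation}\label{eq:bisections}
Z_tZ_u=Z_{tu},\qquad Z_t^{-1}=Z_{t^*},\qquad Z_e=V_e\quad(e\in E).
\end{equation}

\subsection{The two C*-algebras}

The algebra $\Oo=C^*\lspace$ is the universal C*-algebra generated by projections $p_A$, $A\in\B$, and partial isometries $s_a$, $a\in\A$, such that
\begin{enumerate}[(R1)]
\item $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item $p_As_a=s_ap_{r(A,a)}$;
\item $s_a^*s_a=p_{r(a)}$, and $s_b^*s_a=0$ for $b\neq a$;
\item $p_A=\sum_{a\in\Lab(A\E^1)}s_ap_{r(A,a)}s_a^*$ for regular $A$.
\end{enumerate}
In \cite{BCM3} the last relation also asks that $\Lab(A\E^1)\neq\emptyset$. Among regular sets this excludes only $A=\emptyset$, for which (R4) is trivial. We write $s_\alpha=s_{a_1}\cdots s_{a_m}$ for $\alpha=a_1\cdots a_m$, and omit any factor $s_\omega$.

Lemma \ref{lem:grading} will show that $\G$ is Hausdorff. As in \cite[Section 3]{Exel}, $C^*(\G)$ is the enveloping C*-algebra of the convolution algebra $C_c(\G)$, so every $*$-homomorphism from $C_c(\G)$ to a C*-algebra extends to $C^*(\G)$. Renault's definition \cite{Renault} gives the same algebra, as we check in Remark \ref{rem:norm}. We use three basic facts, none of which needs second countability:
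\begin{itemize}
\item $C_c(\G)$ embeds in $C^*(\G)$;
\item on $C_c(\T)$ the norm is the supremum norm, so that $C_0(\T)\subseteq C^*(\G)$;
\item $1_U*1_V=1_{UV}$ and $1_U^*=1_{U^{-1}}$ for compact open bisections $U$ and $V$.
\end{itemize}

\section{The tight spectrum of a labelled space}\label{sec:tight}

The following criterion contains all the combinatorics that we need.

\begin{proposition}\label{prop:tight}
A character $\phi$ of $E$ is tight if and only if, for every word $\alpha$,
\begin{enumerate}[\upshape(T1)]
\item $\phi\idem{\alpha}{A\cup B}=\phi\idem{\alpha}{A}+\phi\idem{\alpha}{B}$ for disjoint $A,B\in\B_\alpha$;
\item $\phi\idem{\alpha}{A}=\sum_{a\in\Lab(A\E^1)}\phi\idem{\alpha a}{r(A,a)}$ for regular $A\in\B_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of these identities has the form $\phi(e)=\sum_i\phi(e_i)$, with finitely many pairwise orthogonal $e_i\leq e$. Such identities pass to pointwise limits, so for necessity we may assume that $\phi$ is an ultracharacter. The only way for one to fail is that $\phi(e)=1$ and $\phi(e_i)=0$ for all $i$. In that case choose $g_i$ with $\phi(g_i)=1$ and $g_ie_i=0$. Then $g=e\prod_ig_i$ is non-zero, lies below $e$ and is orthogonal to every $e_i$. Write $g=\idem{\alpha\beta}{C}$ with $C\neq\emptyset$.

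In the case of (T1) we have $C\subseteq r(A,\beta)\cup r(B,\beta)$, so $g$ is not orthogonal to both $\idem{\alpha}{A}$ and $\idem{\alpha}{B}$. In the case of (T2) we have $C\subseteq r(A,\beta)$. If $\beta$ begins with a letter $a$, then $g\leq\idem{\alpha a}{r(A,a)}$. If $\beta=\omega$, then by regularity $C$ emits some letter $a$, and $g\idem{\alpha a}{r(A,a)}=\idem{\alpha a}{r(C,a)}\neq0$. Each case is a contradiction.

Conversely, assume (T1) and (T2), and let $F$ be a finite set of non-zero idempotents. Say that $g\in E$ \emph{decides} $f\in F$ if either $\phi(f)=1$ and $g\leq f$, or $\phi(f)=0$ and $gf=0$. This property passes to idempotents below $g$. It is enough to find a non-zero $g$ that decides all of $F$, because an ultracharacter sending $g$ to $1$ then agrees with $\phi$ on $F$.

Choose $g=\idem{\alpha}{A}$ with $\phi(g)=1$. If the lengths of such idempotents are bounded, take $|\alpha|$ maximal. Otherwise take $|\alpha|$ at least as large as all lengths in $F$. If $f\in F$ has length at most $|\alpha|$, then $gf=\idem{\alpha}{B}$ for some possibly empty $B\subseteq A$. By (T1), $\phi$ equals $1$ at one of $\idem{\alpha}{B}$ and $\idem{\alpha}{A\setminus B}$. The first lies below $f$ and the second is orthogonal to $f$, so the one at which $\phi$ equals $1$ decides $f$. Replace $g$ by it and repeat. We arrive at $g=\idem{\alpha}{A}$, with $\phi(g)=1$, that decides every element of $F$ of length at most $|\alpha|$.

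If $F$ has no longer elements, we are done. If it has, then $|\alpha|$ was chosen maximal, so $\phi$ vanishes on all idempotents of length greater than $|\alpha|$. We therefore need a non-zero $g'\leq g$ orthogonal to the longer elements of $F$. By (T2), $A$ is not regular. If $A$ contains a non-empty set $B\in\B$ of sinks, take $g'=\idem{\alpha}{B}$. Otherwise $A$ emits infinitely many letters. One of them, say $a$, occurs in none of the words of the elements of $F$, and we take $g'=\idem{\alpha a}{r(A,a)}$.
\end{proof}

\section{The grading of the tight groupoid}\label{sec:groupoid}

Let $\F$ be the free group on $\A$. For a non-zero $t=(\alpha,A,\beta)\in S$ put $c(t)=\alpha\beta^{-1}\in\F$. By \eqref{eq:product}, $c(tu)=c(t)c(u)$ whenever $tu\neq0$. Moreover $c(t^*)=c(t)^{-1}$, and $c(t)=1$ if and only if $t\in E$.

\begin{lemma}\label{lem:grading}
Let $t,u\in S$ be non-zero. If $c(t)=c(u)$, then $t^*u$ and $tu^*$ belong to $E$. If $c(t)\neq c(u)$, then $Z_t\cap Z_u=\emptyset$. The groupoid $\G$ is Hausdorff.
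\end{lemma}

\begin{proof}
If $c(t)=c(u)$, then each of $t^*u$ and $tu^*$ is zero or has degree $1$, so is idempotent. If $[t,\phi]=[u,\phi]$, then $te=ue$ for some $e$ with $\phi(e)=1$. This element is non-zero because $\phi(t^*te)=1$, and hence $c(t)=c(te)=c(ue)=c(u)$.

Thus germs with different degrees, like germs with different sources, can be separated by open sets. If $[t,\phi]$ and $[u,\phi]$ have the same degree, then $[t,\phi][u,\phi]^{-1}$ is a germ of the idempotent $tu^*$, so the two germs are equal.
\end{proof}

The rest of this section is not needed in Section \ref{sec:cstar}. The open sets $V_{t_at_a^*}$, $a\in\A$, are pairwise disjoint, so the maps $\theta_{t_a^*}$ combine to a local homeomorphism $\sigma$ from their union into $\T$. On $V_{t_at_a^*}$ it is given by $\sigma(\phi)\idem{\gamma}{C}=\phi\idem{a\gamma}{C\cap r(a\gamma)}$, and it is the shift of \cite{BCM3}. Its Renault--Deaconu groupoid \cite{Renault2} is the \'etale groupoid $\Gamma=\bigcup_{m,n\geq0}\Gamma_{m,n}$, where
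\[
\Gamma_{m,n}=\{(\psi,m-n,\phi)\mid\psi\in\operatorname{dom}\sigma^m,\ \phi\in\operatorname{dom}\sigma^n,\ \sigma^m(\psi)=\sigma^n(\phi)\}.
\]
The product is $(\psi,k,\phi)(\phi,l,\zeta)=(\psi,k+l,\zeta)$, and the topology is generated by the sets $\Gamma_{m,n}\cap(X\times\mathbb Z\times Y)$ with $X,Y\subseteq\T$ open.

\begin{proposition}\label{prop:shift}
The formula $\Phi[t,\phi]=(\theta_t(\phi),|\alpha|-|\beta|,\phi)$, for $t=(\alpha,A,\beta)$, defines an isomorphism of topological groupoids from $\G$ onto $\Gamma$.
\end{proposition}

\begin{proof}
The integer $|\alpha|-|\beta|$ is the image of $c(t)$ under the homomorphism $\F\to\mathbb Z$ sending each letter to $1$. So $\Phi$ is a well defined homomorphism into $\T\times\mathbb Z\times\T$, and it is the identity on units. If $\Phi[t,\phi]$ is a unit, then $|\alpha|=|\beta|$ and $\phi\idem{\alpha}{A}=\phi\idem{\beta}{A}=1$, which forces $\alpha=\beta$. Hence $\Phi$ is injective.

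Put $W=\bigcup_aZ_{t_a}$ and $W^0=\T$. By \eqref{eq:factor}, the open sets $W^m(W^n)^{-1}$ cover $\G$. Since $\Phi(W)=\Gamma_{1,0}$, we have $\Phi(W^m(W^n)^{-1})=\Gamma_{m,n}$, so the image of $\Phi$ is $\Gamma$. The preimage of $\Gamma_{m,n}\cap(X\times\mathbb Z\times Y)$ is the open set $W^m(W^n)^{-1}\cap\mathbf r^{-1}(X)\cap\mathbf d^{-1}(Y)$. Thus $\Phi$ is a continuous bijection. It commutes with the source maps, which are local homeomorphisms, so it is also open.
\end{proof}

\section{The isomorphism of C*-algebras}\label{sec:cstar}

Define $\rho:S\to\Oo$ by $\rho(\alpha,A,\beta)=s_\alpha p_As_\beta^*$, so that $\rho(0)=0$. We first record the usual multiplication rule.

\begin{lemma}\label{lem:rho}
For all $t,u\in S$ we have $\rho(t^*)=\rho(t)^*$ and $\rho(tu)=\rho(t)\rho(u)$.
\end{lemma}

\begin{proof}
The first identity is clear. Induction from (R2) and (R3) gives $p_As_\gamma=s_\gamma p_{r(A,\gamma)}$, $s_\beta^*s_\beta=p_{r(\beta)}$ for $\beta\neq\omega$, and $s_\beta^*s_\gamma=0$ for incomparable $\beta$ and $\gamma$. If $\gamma=\beta\gamma'$ and $A\subseteq r(\beta)$, it follows that
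\[
(s_\alpha p_As_\beta^*)(s_\gamma p_Bs_\delta^*)=s_\alpha p_As_{\gamma'}p_Bs_\delta^*=s_{\alpha\gamma'}\,p_{r(A,\gamma')\cap B}\,s_\delta^*.
\]
This is the first case of \eqref{eq:product}. The second follows by taking adjoints, and in the third both sides vanish.
\end{proof}

\begin{proposition}\label{prop:pi}
There is a $*$-homomorphism $\pi:\Oo\to C^*(\G)$ such that $\pi(\rho(t))=1_{Z_t}$ for all $t\in S$.
\end{proposition}

\begin{proof}
By \eqref{eq:bisections}, the map $t\mapsto1_{Z_t}$ preserves products, adjoints and zero. Hence $P_A=1_{Z_{\idem{\omega}{A}}}$ is a projection and $S_a=1_{Z_{t_a}}$ is a partial isometry. Relations (R2), (R3) and the first two parts of (R1) hold for them because they hold in $S$:
\begin{gather*}
\idem{\omega}{A}\idem{\omega}{B}=\idem{\omega}{A\cap B},\qquad \idem{\omega}{A}t_a=t_a\idem{\omega}{r(A,a)},\\
t_a^*t_a=\idem{\omega}{r(a)},\qquad t_b^*t_a=0\quad(b\neq a).
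\end{gather*}
The remaining relations are identities between functions on $\T$, and follow from Proposition \ref{prop:tight} with $\alpha=\omega$. For the last part of (R1), apply (T1) to $A\cup B=A\sqcup(B\setminus A)$ and to $B=(A\cap B)\sqcup(B\setminus A)$. Relation (R4) is (T2), since $t_a\idem{\omega}{r(A,a)}t_a^*=\idem{a}{r(A,a)}$. The universal property now gives $\pi$ with $\pi(p_A)=P_A$ and $\pi(s_a)=S_a$, and \eqref{eq:factor} yields the stated formula.
\end{proof}

Let $D$ be the closed linear span of $\rho(E)$. By Lemma \ref{lem:rho} it is a commutative C*-subalgebra of $\Oo$, called the \emph{diagonal}.

\begin{proposition}\label{prop:diagonal}
The map $\pi$ restricts to an isomorphism from $D$ onto $C_0(\T)$.
\end{proposition}

\begin{proof}
The functions $\pi(\rho(e))=1_{V_e}$ separate the points of $\T$ and have no common zero, so $\pi(D)=C_0(\T)$ by the Stone--Weierstrass theorem.

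Let $\tau$ be a character of the C*-algebra $D$. Then $\phi=\tau\circ\rho|_E$ is a character of $E$. Multiplying (R1) and (R4) by $s_\alpha$ on the left and $s_\alpha^*$ on the right, and applying $\tau$, we see that $\phi$ satisfies (T1) and (T2). So $\phi\in\T$ by Proposition \ref{prop:tight}. The equality $\tau(x)=\pi(x)(\phi)$ holds for $x\in\rho(E)$, and hence for all $x\in D$. Therefore an element of $D\cap\ker\pi$ is annihilated by every character of $D$, and is zero.
\end{proof}

Let $\Oo_0$ be the linear span, without closure, of the spaces $\rho(t)D$ for $t\in S$.

\begin{proposition}\label{prop:bijection}
The space $\Oo_0$ is a dense $*$-subalgebra of $\Oo$, and $\pi$ maps it bijectively onto $C_c(\G)$.
\end{proposition}

\begin{proof}
Since $t^*Et\subseteq E$, we have $\rho(t)^*D\rho(t)\subseteq D$. An element $x\in D$ commutes with $\rho(tt^*)$, so $x\rho(t)=\rho(t)\big(\rho(t)^*x\rho(t)\big)\in\rho(t)D$. Hence $\Oo_0$ is a $*$-subalgebra. It contains each $\rho(t)=\rho(t)\rho(t^*t)$, and in particular the generators $p_A$ and $s_a=\rho(t_a)$, so it is dense.

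For $h\in C_0(\T)$, the product $1_{Z_t}h=1_{Z_t}*(1_{V_{t^*t}}h)$ is the function that sends $[t,\phi]$ to $h(\phi)$ and vanishes off $Z_t$. By Proposition \ref{prop:diagonal}, $\pi(\rho(t)D)$ is thus the space of all continuous functions on $\G$ that vanish off $Z_t$. The sets $Z_t$ are clopen and cover $\G$, so every element of $C_c(\G)$ is a finite sum of such functions. This shows that $\pi(\Oo_0)=C_c(\G)$.

Now let $y\in\Oo_0$ satisfy $\pi(y)=0$. Write $y$ as a finite sum $\sum_{w\in\F}y_w$, where $y_w$ is a sum of terms $\rho(t)x$ with $c(t)=w$ and $x\in D$. By Lemma \ref{lem:grading} the functions $\pi(y_w)$ have disjoint supports, so each of them is zero. By the same lemma, $y_w^*y_w$ is a sum of terms $x^*\rho(t^*u)x'$ with $x,x'\in D$ and $t^*u\in E$, and so it lies in $D$. As $\pi(y_w^*y_w)=0$, Proposition \ref{prop:diagonal} gives $y_w^*y_w=0$. Hence every $y_w$ is zero, and $y=0$.
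\end{proof}

We can now prove the theorem of \cite{BCM3}.

\begin{theorem}\label{thm:main}
For every weakly left-resolving normal labelled space $\lspace$, there is an isomorphism
\[
C^*\lspace\cong C^*(\G_{tight})
\]
that sends $s_\alpha p_As_\beta^*$ to the indicator function of $Z_{(\alpha,A,\beta)}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:bijection}, the inverse of $\pi|_{\Oo_0}$ is a $*$-homomorphism $C_c(\G)\to\Oo$. It extends to a $*$-homomorphism $\kappa:C^*(\G)\to\Oo$. The maps $\kappa\circ\pi$ and $\pi\circ\kappa$ are the identity on the dense subalgebras $\Oo_0$ and $C_c(\G)$, respectively, and hence everywhere.
\end{proof}

\begin{remark}\label{rem:norm}
Renault \cite{Renault}, whose conventions are followed in \cite{BCM3}, completes $C_c(\G)$ using only the representations that are bounded by
\[
\|f\|_I=\max\Big\{\sup_{\phi\in\T}\sum_{\mathbf r(z)=\phi}|f(z)|,\ \sup_{\phi\in\T}\sum_{\mathbf d(z)=\phi}|f(z)|\Big\}.
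\]
This bound is known to be automatic (see \cite{CZ,BKM,Nes}). Here is the Cauchy--Schwarz argument for our groupoid.

Let $\kappa$ be any $*$-homomorphism from $C_c(\G)$ to a C*-algebra. It is contractive for the supremum norm on $C_c(\T)$, which is a union of C*-algebras $C(K)$ with $K$ compact and open. Write $f\in C_c(\G)$ as a finite sum $\sum_if_i$ of functions supported in pairwise disjoint compact open bisections. Put $k_i=|f_i|^{1/2}$ pointwise. Define $h_i\in C_c(\T)$ by $h_i(\mathbf r(z))=f_i(z)/k_i(z)$ when $f_i(z)\neq0$, and by zero at all other points. Then $f_i=h_i*k_i$, while $\sum_ih_i*h_i^*$ and $\sum_ik_i^**k_i$ are the two functions on $\T$ whose suprema define $\|f\|_I$. Consequently
\[
\|\kappa(f)\|^2\leq\Big\|\sum_i\kappa(h_i)\kappa(h_i)^*\Big\|\,\Big\|\sum_i\kappa(k_i)^*\kappa(k_i)\Big\|\leq\|f\|_I^2.
\]
So the two completions coincide, and Theorem \ref{thm:main} holds with either definition.
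\end{remark}

\end{document}
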